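\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
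\newcommand{\diam}{\operatorname{diam}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\Cenv}{C^*_{\env}(\A_u(P))}
\newcommand{\Omax}{\Omega_{\max}}

\begin{document}

\title[C*-envelopes of Universal Semigroup Operator Algebras]{Maximal Representations and C*-envelopes of Universal Semigroup Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the C*-envelope of the universal non-selfadjoint operator algebra of a submonoid of a group, assuming an equicontinuity condition on its boundary but no amenability. The condition holds for all finitely generated Artin monoids, for left reversible monoids, and for self-similar actions of left reversible monoids on words. We show that every Toeplitz representation dilates to the full boundary quotient, we characterize the maximal representations, and we give a formula for the norm of the C*-envelope. For Artin monoids, we read off from the Coxeter graph whether the C*-envelope is the full boundary quotient, is the reduced one, or lies strictly between them.
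\end{abstract}

\maketitle

\section{Introduction}

The C*-envelope of an operator algebra is the noncommutative counterpart of the Shilov boundary \cite{Arveson1969, Hamana1979}, and identifying it in concrete cases is a basic problem of dilation theory. A submonoid $P$ of a group gives rise to two non-selfadjoint operator algebras. The reduced algebra $\A_\lambda(P)$ is generated by the left regular representation. The universal algebra $\A_u(P)$ is generated by the canonical isometries in the universal Toeplitz algebra $\T_u(P)$ \cite{LS2022, XLi2012, Nica1992}. The reduced case is settled: following \cite{DKKLL2022, KKLL2022}, Sehnem \cite{Sehnem2022} proved that the C*-envelope of $\A_\lambda(P)$ is the reduced boundary quotient $\partial\T_\lambda(P)$, and Brix, Bruce and Dor-On \cite{BBD} derived this from a general theorem on normal coactions. These arguments do not apply to $\A_u(P)$, whose coaction need not be normal. B.~Li and Yang \cite{LY} single out the C*-envelope of $\A_u(P)$ as an open problem. The natural candidate is the full boundary quotient $\partial\T_u(P)$.

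By a theorem of Dritschel and McCullough \cite{DM2005}, the problem amounts to deciding which representations are maximal. Li and Yang did this for self-similar actions of $\bN$ on finite graphs. They split a representation into four parts by a Wold decomposition and constructed non-trivial dilations of three of them. Maximal representations are also understood for directed graphs \cite{DS2018} and for C*-correspondences \cite{Bilich}, whose C*-envelopes were found in \cite{KK2006}. For other semigroups, Laca and B.~Li \cite{LL2022} gave conditions under which a contractive representation dilates to the boundary quotient, and Chakraborty \cite{Chakraborty} recently showed that a representation dilates to $\partial\T_\lambda(P)$ exactly when it is completely contractive on $\A_\lambda(P)$. We know of no earlier method that dilates an arbitrary Nica-covariant representation of, say, an Artin monoid of affine type.

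This paper solves the problem for a class of semigroups that we call \emph{equicontinuous}. For right LCM monoids, the condition says that $P$ acts equicontinuously on its boundary. It holds for every finitely generated Artin monoid, for every left reversible monoid, for the group-embeddable self-similar products $\bF_n^+\bowtie Q$ with $Q$ left reversible, and for the monoid of injective affine maps of $\bZ^n$. In place of a Wold decomposition we use the spectral measure of a representation, which lives on the space of filters of constructible right ideals. We prove that a representation is maximal if and only if this measure is concentrated on the maximal filters (Theorem~\ref{thm.main}). Equivalently, each generating isometry satisfies one relation of Cuntz-Krieger type, in the strong operator topology. We obtain canonical surjections
\begin{equation}\label{eq.chain}
\T_u(P)\longrightarrow \partial\T_u(P)\longrightarrow \Cenv\longrightarrow \partial\T_\lambda(P),
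\end{equation}
together with an exact formula for the norm of a polynomial in the C*-envelope. When the maximal filters form a closed set, as in the last three families above, the C*-envelope is $\partial\T_u(P)$.

For Artin monoids the maximal filters rarely form a closed set, and we determine exactly which of the last two arrows in \eqref{eq.chain} are isomorphisms (Theorem~\ref{thm.Artin}). The C*-envelope is $\partial\T_\lambda(P)$ precisely for right-angled Artin monoids. It is $\partial\T_u(P)$ precisely when, in each non-spherical irreducible component, any three generators that generate a finite Coxeter group commute pairwise. Thus it is the full boundary quotient for all Artin monoids of spherical type, of large type, or of dimension two. In type $\widetilde A_n$ with $n\geq 3$ it is an exotic crossed product, strictly between the full and the reduced one. This may be compared with the recent failure of the full Hao-Ng isomorphism \cite{DT, MS}.

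Our dilations are explicit. To dilate a representation, we enlarge each filter to a point of the boundary. An equivariant choice of such a point need not exist, but equicontinuity provides an equivariant \emph{random} choice, much as an isometric extension of flows carries a relatively invariant measure \cite{Furstenberg1963}. Averaging over this choice gives a completely positive map, and its Stinespring representation is the dilation. We do not settle the problem for every submonoid of a group, and Example~\ref{eg.needed} shows that our description of the maximal representations needs some hypothesis.

\section{Semigroups and their boundaries}

Throughout, $P$ is a countable submonoid of a group $G$, and $P$ generates $G$. We first recall the standard constructions, following \cite[Chapter~5]{CELY} and \cite{LS2022}, and then introduce our class of semigroups.

\subsection{Filters and Toeplitz representations}

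For $p\in P$ and $K\subseteq P$, put $p^{-1}K=\{r\in P: pr\in K\}$. The family $\J$ of \emph{constructible right ideals} is the smallest family that contains $P$ and $\emptyset$ and is closed under $K\mapsto pK$ and $K\mapsto p^{-1}K$. It is closed under finite intersections. Let $\I$ be the inverse semigroup of partial bijections of $P$ generated by the left multiplications. Domains and ranges of elements of $\I$ lie in $\J$, and each non-zero $\alpha\in\I$ is a restriction of left multiplication by a unique $\dot\alpha\in G$.

Let $\Omega$ be the spectrum of $\overline{\spn}\{1_K:K\in\J\}\subseteq\ell^\infty(P)$. It is compact, metrizable and totally disconnected. We identify a character $\chi\in\Omega$ with the filter $\{K\in\J:\chi(1_K)=1\}$. The sets $\Omega(K)=\{\chi:K\in\chi\}$ generate the Boolean algebra of clopen subsets of $\Omega$. Every filter is contained in a maximal one, and the set $\Omax$ of maximal filters is contained in $\Omega$. A filter $\chi$ is maximal if and only if each $K\notin\chi$ is disjoint from some $L\in\chi$. In other words,
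\begin{equation}\label{eq.UK}
\Omax=\bigcap_{K\in\J}U_K,\qquad\text{where}\quad U_K=\Omega(K)\cup\bigcup_{L\in\J,\ L\cap K=\emptyset}\Omega(L).
\end{equation}
The \emph{boundary} $\partial\Omega$ is the closure of $\Omax$. If $K_1,\dots,K_n\in\J$ and every principal right ideal meets some $K_i$, then \eqref{eq.UK} shows that $\Omega(K_1),\dots,\Omega(K_n)$ cover $\Omax$, and hence cover $\partial\Omega$.

Each $\alpha\in\I$ induces an inclusion-preserving homeomorphism $\Omega(\dom\alpha)\to\Omega(\ran\alpha)$. Those with $\dot\alpha=g$ patch together to a homeomorphism $\Omega_{g^{-1}}\to\Omega_g$, $\chi\mapsto g\chi$, between open sets. This is a partial action of $G$ that leaves $\Omax$ and $\partial\Omega$ invariant. For $p\in P$ we have $\Omega_{p^{-1}}=\Omega$ and $\Omega_p=\Omega(pP)$. The image and the preimage of $\Omega(K)$ under $p$ are $\Omega(pK)$ and $\Omega(p^{-1}K)$. For a bounded Borel function $f$ on $\Omega$, let $g\cdot f$ be the function equal to $f(g^{-1}\chi)$ for $\chi\in\Omega_g$ and to $0$ elsewhere. Then
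\begin{equation}\label{eq.action}
g\cdot(h\cdot f)=1_{\Omega_g}\,(gh\cdot f).
\end{equation}

By \cite[Sections 4 and 6]{LS2022}, the universal Toeplitz algebra and its full boundary quotient are the full partial crossed products
\[\T_u(P)=C(\Omega)\rtimes G\qquad\text{and}\qquad\partial\T_u(P)=C(\partial\Omega)\rtimes G.\]
The reduced boundary quotient is $\partial\T_\lambda(P)=C(\partial\Omega)\rtimes_r G$. Put $e_K=1_{\Omega(K)}$ and $t_\alpha=e_{\ran\alpha}\delta_{\dot\alpha}$. Then $\alpha\mapsto t_\alpha$ is a representation of $\I$ by partial isometries. Its linear span, whose elements we call \emph{polynomials}, is the dense $*$-algebra generated by the isometries $t_p$, $p\in P$. When $P$ is right LCM, $\T_u(P)$ is the universal C*-algebra for Nica-covariant isometric representations of $P$.

\begin{defn}
The \emph{universal operator algebra} of $P$ is $\A_u(P)=\overline{\spn}\{t_p:p\in P\}\subseteq\T_u(P)$. A \emph{Toeplitz representation} of $P$ is a unital $*$-representation $\pi$ of $\T_u(P)$ on a Hilbert space $\H$.
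\end{defn}

We extend $\pi|_{C(\Omega)}$ to bounded Borel functions and write $E(Y)=\pi(1_Y)$ for its spectral measure. We say that $\pi$ is \emph{concentrated} on $Y$ if $E(Y)=I$. The representations of $\partial\T_u(P)$ are those concentrated on $\partial\Omega$. By \cite[Chapter 13]{Exel2017}, there are partial isometries $V_g$, $g\in G$, with $V_p=\pi(t_p)$ for $p\in P$ and $\pi(f\delta_g)=\pi(f)V_g$ for $f\in C_0(\Omega_g)$, such that
\begin{equation}\label{eq.partial}
V_g^*=V_{g^{-1}},\qquad V_gV_h=E(\Omega_g)V_{gh},\qquad V_g\pi(f)=\pi(g\cdot f)V_g
\end{equation}
for all bounded Borel functions $f$. In particular $V_gE(\Omega_h)=E(\Omega_{gh})V_g$, and $E(Y)$ commutes with $\pi$ when $Y$ is invariant.

\begin{eg}\label{eg.regular}
Each $\chi\in\Omega$ has two Toeplitz representations concentrated on its orbit. The \emph{orbit representation} acts on $\ell^2$ of the orbit, by $V_p\xi_x=\xi_{px}$. The \emph{regular representation} acts on $\ell^2(\{g:\chi\in\Omega_{g^{-1}}\})$, where $V_p$ is the restriction of the left translation $\lambda_p$. Let $\Lambda$ be the direct sum of the regular representations at all $\chi\in\Omax$. It is concentrated on $\Omax$. Since $\Omax$ is dense in $\partial\Omega$, it is a faithful representation of $\partial\T_\lambda(P)$.
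\end{eg}

\subsection{Equicontinuous semigroups}

For $\chi\in\Omega$, put
\[X_\chi=\{x\in\partial\Omega:x\supseteq\chi\}\qquad\text{and}\qquad G(\chi)=\{g\in G:\chi\in\Omega_g\}.\]
The set $X_\chi$ is compact and contains a maximal filter. If $h\chi$ is defined, then $x\mapsto hx$ is a homeomorphism of $X_\chi$ onto $X_{h\chi}$, and $G(h\chi)=hG(\chi)$.

\begin{defn}\label{defn.equi}
We call $P$ \emph{equicontinuous} if, for each $\chi\in\Omega$, the maps
\[X_\chi\to\partial\Omega,\quad x\mapsto g^{-1}x\qquad(g\in G(\chi))\]
form an equicontinuous family. Since the spaces are compact and totally disconnected, this means that each clopen set $U\subseteq\partial\Omega$ has only finitely many distinct preimages under these maps.
\end{defn}

For $\chi=\{P\}$, the condition says that $P$ acts equicontinuously on $\partial\Omega$. Recall that $P$ is \emph{finitely aligned} if each $pP\cap qP$ is a finite, possibly empty, union of principal right ideals. For such $P$ nothing more is required.

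\begin{prop}\label{prop.criteria}
Each of the following conditions implies that $P$ is equicontinuous.
\begin{enumerate}
\item $P$ is finitely aligned and acts equicontinuously on $\partial\Omega$.
\item $P$ is finitely aligned, and $\{q^{-1}(rP):q\in P\}$ is finite for each $r\in P$.
\item Every $p\in P$ acts on $\partial\Omega$ as a similarity, for some fixed compatible metric.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every constructible ideal is a finite union of principal ones. Let $U\subseteq\partial\Omega$ be clopen, and let $N$ be the number of its preimages under elements of $P$. Given $g_1,\dots,g_n\in G(\chi)$, choose $\alpha_i\in\I$ with $\dot\alpha_i=g_i$ and $\ran\alpha_i\in\chi$. As $\chi$ is a character, it contains one of the finitely many principal ideals that make up $\bigcap_i\ran\alpha_i$, say $pP$. Then $q_i=g_i^{-1}p$ lies in $P$, and $g_i^{-1}x=q_i(p^{-1}x)$ for $x\in X_\chi$. So at most $N$ of the sets $\{x\in X_\chi:g_i^{-1}x\in U\}$ are distinct, whatever $n$ is.

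(ii) The sets $\Omega(rP)$ generate the Boolean algebra of clopen sets, and each has finitely many preimages under $P$. Now apply (i).

(iii) For $g\in G(\chi)$, the map $x\mapsto g^{-1}x$ on $X_\chi$ is a composition of maps $p$ and $p^{-1}$, so it is a similarity. If $X_\chi$ has more than one point, its ratio is at most $\diam\partial\Omega/\diam X_\chi$. Hence the family is uniformly Lipschitz.
\end{proof}

\begin{eg}\label{eg.Artin}
Let $(m_{st})$ be a Coxeter matrix on a finite set $S$, and let $\langle s,t\rangle_k$ be the alternating word $sts\cdots$ of length $k$. The \emph{Artin monoid} $A_S^+$ is generated by $S$, with the relations $\langle s,t\rangle_{m_{st}}=\langle t,s\rangle_{m_{st}}$ for $m_{st}<\infty$. It embeds in the Artin group $A_S$ \cite{Paris2002}. Two elements $q,r$ with a common right multiple have a least one $q\vee r$ \cite{BS1972}, and we then define $q\backslash r$ by $q\vee r=q(q\backslash r)$.

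Dehornoy, Dyer and Hohlweg \cite{DDH2015} proved that $A_S^+$ has a finite Garside family, that is, a finite subset $D\supseteq S$ closed under right divisors and under existing least common right multiples. Whenever their terms are defined, we have
\[(q_1q_2)\backslash r=q_2\backslash(q_1\backslash r)\qquad\text{and}\qquad q\backslash(r_1r_2)=(q\backslash r_1)\big((r_1\backslash q)\backslash r_2\big).\]
The first identity shows that $q\backslash d\in D$ for all $q\in A_S^+$ and $d\in D$ for which it is defined. The second then shows that $q\backslash r\in D^n$ if $r$ has length $n$. By Proposition~\ref{prop.criteria}(ii), $A_S^+$ is equicontinuous.
\end{eg}

\begin{eg}\label{eg.reversible}
If $P$ is left reversible, then any two non-empty right ideals meet, and $\Omax$ is a single point. So $P$ is equicontinuous, and $\partial\T_u(P)=C^*(G)$.
\end{eg}

\begin{eg}\label{eg.selfsimilar}
Let a left reversible monoid $Q$ act self-similarly, as in \cite{LY}, on the graph with one vertex and $n$ edges. The self-similar product $P=\bF_n^+\bowtie Q$ consists of the products $\mu q$ with $\mu\in\bF_n^+$ and $q\in Q$. Here $q\mu=(q\cdot\mu)\,q|_\mu$, and $\mu\mapsto q\cdot\mu$ is a bijection that preserves lengths and prefixes. Assume that $P$ embeds in a group. The odometer and Baumslag-Solitar semigroups of \cite{LY} are examples with $Q=\bN$.

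Write $[K]=\Omega(K)\cap\partial\Omega$. For $q\in Q$, the ideal $qP$ meets every $\mu q'P$. Indeed, if $q\cdot\nu=\mu$, then $q\nu=\mu\,q|_\nu$, and $q|_\nu Q$ meets $q'Q$. Hence $[qP]=\partial\Omega$, and so $q[\mu P]=[(q\cdot\mu)P]$. It also follows that, for each $k$, the non-empty sets $[\mu P]$ with $|\mu|=k$ partition $\partial\Omega$. The family consisting of the sets $[\mu P]$ and $\emptyset$ is therefore closed under images and preimages by $P$, so it contains every $[K]$. Thus $\partial\Omega=\{1,\dots,n\}^\bN$. In the usual metric, $Q$ acts by isometries and the edges act by similarities, so $P$ is equicontinuous. Moreover $\Omax=\partial\Omega$, since two comparable filters in $\partial\Omega$ lie in the same cylinders.
\end{eg}

\begin{eg}\label{eg.affine}
Let $P$ be the monoid of injective affine maps of $\bZ^n$ into itself. Through $pP\mapsto p(\bZ^n)$, its principal right ideals correspond to the cosets of finite index subgroups, and $P$ is right LCM. The preimage of a coset under an element of $P$ is empty or is a coset of no larger index. There are finitely many of those, so $P$ is equicontinuous. The cosets of a fixed subgroup give a finite partition of $\partial\Omega$, so $\Omax=\partial\Omega$ by \eqref{eq.UK}.
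\end{eg}

\section{Equivariant measures on the boundary}

In this section we show how to enlarge a filter at random, compatibly with the action of $G$. This is the only place where equicontinuity enters the proof of Theorem~\ref{thm.main}.

\begin{thm}\label{thm.measures}
Let $P$ be equicontinuous. There are Borel probability measures $\nu_\chi$ on $\Omega$, indexed by $\chi\in\Omega$, with the following properties.
\begin{enumerate}
\item The support of $\nu_\chi$ is $X_\chi$.
\item If $h\chi$ is defined, then $\nu_{h\chi}$ is the image of $\nu_\chi$ under $x\mapsto hx$.
\item For each bounded Borel function $f$ on $\Omega$, the function $\nu(f):\chi\mapsto\int f\,d\nu_\chi$ is Borel.
\end{enumerate}
\end{thm}

\begin{proof}
Choose finite clopen partitions $\P_0=\{\partial\Omega\},\P_1,\P_2,\dots$ of $\partial\Omega$, each refining the previous one, such that every clopen set is a union of cells of some $\P_n$. Let $A\subseteq G$ contain the identity. Let $\Q_n(\chi,A)$ be the partition of $X_\chi$ in which $x$ and $y$ share a cell if, for every $g\in A\cap G(\chi)$, the points $g^{-1}x$ and $g^{-1}y$ share a cell of $\P_n$. By equicontinuity, this is a finite partition into non-empty relatively clopen sets. Moreover, for fixed $\chi$ and $n$ it equals $\Q_n(\chi,G)$ for all sufficiently large finite $A$.

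The partition $\Q_n(\chi,A)$ refines both $\Q_{n-1}(\chi,A)$ and the trace of $\P_n$ on $X_\chi$. Give $X_\chi$ mass $1$, and successively divide the mass of each cell of $\Q_{n-1}(\chi,A)$ equally among the cells of $\Q_n(\chi,A)$ that it contains. This defines a finitely additive measure on the clopen subsets of $X_\chi$, which extends uniquely to a Borel probability measure $\nu_{\chi,A}$ with support $X_\chi$. Put $\nu_\chi=\nu_{\chi,G}$. Then (i) holds.

Since $G(h\chi)=hG(\chi)$ and $(hg)^{-1}(hx)=g^{-1}x$, the map $x\mapsto hx$ carries $\Q_n(\chi,G)$ onto $\Q_n(h\chi,G)$ for every $n$. This gives (ii).

For (iii), by the monotone class theorem it is enough to show that $\chi\mapsto\nu_\chi(U)$ is Borel when $U$ is a cell of some $\P_n$. This function is the pointwise limit of $\chi\mapsto\nu_{\chi,A}(U)$ as $A$ increases along a sequence of finite sets to $G$. So fix a finite $A$. For $j\leq n$, the cells of $\Q_j(\chi,A)$ are the non-empty sets among
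\[X_\chi\cap\bigcap_{g\in A\cap G(\chi)}\{x\in\Omega_g:g^{-1}x\in C_g\}\qquad(C_g\in\P_j).\]
Hence $\nu_{\chi,A}(U)$ is determined by which of finitely many conditions hold, each of the form $\chi\in\Omega_g$ or $X_\chi\cap W\neq\emptyset$ with $W$ open in $\partial\Omega$. Inclusion of filters is a closed relation, so $\{\chi:X_\chi\cap C\neq\emptyset\}$ is closed when $C$ is compact. Since $W$ is $\sigma$-compact, all these conditions are Borel.
\end{proof}

\section{Dilation and Maximal Representations}

Let $\rho$ be a unital completely contractive representation of $\A_u(P)$ on $\H$. A \emph{dilation} of $\rho$ is another such representation $\rho'$ on $\H'\supseteq\H$ with $\rho(a)=P_\H\rho'(a)|_\H$ for all $a$. We call $\rho$ \emph{maximal} if $\H$ reduces every dilation. We apply these terms to a Toeplitz representation through its restriction to $\A_u(P)$. We use three facts from \cite{DM2005}: every $\rho$ has a maximal dilation; every maximal $\rho$ extends to a Toeplitz representation; and the C*-envelope is the quotient of $\T_u(P)$ in which the image of $b$ has norm
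\[\|b\|_\env=\sup\{\|\pi(b)\|:\pi\text{ is a maximal Toeplitz representation}\}.\]

Let $F\subseteq\J$ be finite. We say that $L\in\J$ \emph{decides} $F$ if each $K\in F$ either contains $L$ or is disjoint from $L$. For $b\in\T_u(P)$, define
\[\|b\|_F=\sup\big\{\|b\,(e_{L_1}\vee\dots\vee e_{L_k})\|:k\geq1\text{ and each }L_i\text{ decides }F\big\}.\]
These seminorms are modelled on those in Sehnem's definition of strong covariance \cite{Sehnem2019}, but they are computed in $\T_u(P)$ and not on the Fock space. They decrease as $F$ increases. The set $U_F=\bigcap_{K\in F}U_K$ is the union of the sets $\Omega(L)$ with $L$ deciding $F$. Therefore
\begin{equation}\label{eq.seminorm}
\|\pi(b)E(U_F)\|\leq\|b\|_F
\end{equation}
for every Toeplitz representation $\pi$, with equality if $\pi$ is faithful.

This section is devoted to the following theorem.

\begin{thm}\label{thm.main}
Let $P$ be equicontinuous, and let $\Sigma$ generate $P$ as a monoid.
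\begin{enumerate}
\item For a Toeplitz representation $\pi$ on $\H$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi$ is maximal;
\item $\pi$ is concentrated on $\Omax$;
\item $\ker V_p^*=\overline{\spn}\{\pi(e_L)\H:L\in\J,\ L\cap pP=\emptyset\}$ for every $p\in\Sigma$.
\end{enumerate}
\item The C*-envelope of $\A_u(P)$ is the C*-algebra generated by the direct sum of the representations satisfying \textup{(c)}. There are canonical surjections
\[\partial\T_u(P)\longrightarrow\Cenv\longrightarrow\partial\T_\lambda(P).\]
\item If $b=\sum_ic_it_{\alpha_i}$ is a polynomial and $F$ contains every $\dom\alpha_i$, then $\|b\|_\env=\|b\|_F$. For arbitrary $b\in\T_u(P)$ we have $\|b\|_\env=\inf_F\|b\|_F$. In particular, the Shilov ideal of $\A_u(P)$ in $\T_u(P)$ is $\{b:\inf_F\|b\|_F=0\}$.
\end{enumerate}
\end{thm}

\subsection{What a dilation cannot change}

We begin with the easier half, which holds for every $P$.

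\begin{lem}\label{lem.rigid}
Let $\pi$ and $\pi'$ be Toeplitz representations on $\H\subseteq\H'$, with $\pi'$ a dilation of $\pi$. Then $\pi'(t_\alpha)\xi=\pi(t_\alpha)\xi$ for all $\alpha\in\I$ and $\xi\in E(U_{\dom\alpha})\H$.
\end{lem}

\begin{proof}
First let $\xi\in\pi(e_{\dom\alpha})\H$. If $\alpha=p\in P$, then $V'_p\xi=V_p\xi$, because the isometry $V_p$ is a compression of the isometry $V_p'$. If $\alpha=p^{-1}$, then $\xi=V_p\eta=V_p'\eta$ for some $\eta\in\H$, and so $V_p'^*\xi=\eta=V_p^*\xi$. If $\alpha=\alpha_1\alpha_2$, then $\xi\in\pi(e_{\dom\alpha_2})\H$ and $\pi(t_{\alpha_2})\xi\in\pi(e_{\dom\alpha_1})\H$. So the claim follows for every $\alpha$ by induction.

Taking $\alpha$ to be the identity map of $L\in\J$ gives $\pi(e_L)\H\subseteq\pi'(e_L)\H'$. Hence, if $L\cap\dom\alpha=\emptyset$ and $\xi\in\pi(e_L)\H$, then $\pi'(t_\alpha)\xi=0=\pi(t_\alpha)\xi$. The two kinds of vectors we have treated span a dense subspace of $E(U_{\dom\alpha})\H$.
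\end{proof}

\begin{prop}\label{prop.easy}
For every $P$, the implications \textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(a)} of Theorem~\ref{thm.main} hold. Moreover, $\|b\|_F\leq\|b\|_\env$ for a polynomial $b$ and a set $F$ as in Theorem~\ref{thm.main}\textup{(iii)}.
\end{prop}

\begin{proof}
Condition (c) says that $E(U_{pP})=I$ for $p\in\Sigma$, so it follows from (b) by \eqref{eq.UK}. Assume (c). Every dilation of $\pi$ has a further dilation that is a Toeplitz representation $\pi'$, so it suffices to show that $\H$ reduces each such $\pi'$. Lemma~\ref{lem.rigid}, applied to $p$ and $p^{-1}$, shows that $\H$ is invariant under $V'_p$ and $V_p'^*$ for $p\in\Sigma$. These operators generate the range of $\pi'$, which proves (a).

For the last claim, let $\pi$ be faithful and let $\pi'$ be a maximal dilation of $\pi$. By Lemma~\ref{lem.rigid}, $\pi'(b)$ and $\pi(b)$ agree on $E(U_F)\H$. Thus $\|b\|_F=\|\pi(b)E(U_F)\|\leq\|\pi'(b)\|\leq\|b\|_\env$.
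\end{proof}

\subsection{Dilating to the boundary}

Fix measures $\nu_\chi$ as in Theorem~\ref{thm.measures} and a Toeplitz representation $\pi$. For a bounded Borel function $f$ on $\Omega$, put $\Phi(f)=\pi(\nu(f))$. If $\chi\in\Omega_{g^{-1}}$, then $\nu(f)(g\chi)=\nu(g^{-1}\cdot f)(\chi)$ by Theorem~\ref{thm.measures}(ii). Together with \eqref{eq.partial}, this gives
\begin{equation}\label{eq.Phi}
\Phi(f)V_g=V_g\,\pi(g^{-1}\cdot\nu(f))=V_g\,\Phi(g^{-1}\cdot f).
\end{equation}

\begin{prop}\label{prop.dilation}
There is a Toeplitz representation $\pi'$ on a space $\H'\supseteq\H$, concentrated on $\partial\Omega$, such that
\[P_\H\,\pi'(f\delta_g)|_\H=\Phi(f)V_g\qquad\text{for all }g\in G\text{ and }f\in C_0(\Omega_g).\]
It is a dilation of $\pi$.
\end{prop}

\begin{proof}
Let $B_0$ be the unital $*$-algebra spanned by the elements $f\delta_g$. Define a linear map $\Psi$ on $B_0$ by $\Psi(f\delta_g)=\Phi(f)V_g$. We claim that the operator matrix $[\Psi(b_ib_j^*)]$ is positive whenever $b_i=f_i\delta_{g_i}$ for $1\leq i\leq n$.

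Write $g_{ij}=g_ig_j^{-1}$, and let $Z_l=\prod_{k<l}(I-E(\Omega_{g_{lk}}))$. By \eqref{eq.partial},
\begin{equation}\label{eq.factor}
\sum_{l=1}^nV_{g_{il}}Z_lV_{g_{jl}}^*
=\sum_{l=1}^n\Big(\prod_{k<l}\big(I-E(\Omega_{g_{ik}})\big)\Big)E(\Omega_{g_{il}})\,V_{g_{ij}}
=E\Big(\bigcup_l\Omega_{g_{il}}\Big)V_{g_{ij}}=V_{g_{ij}},
\end{equation}
since $\Omega_{g_{ii}}=\Omega$. This is a form of Abadie's observation that partial representations are positive definite \cite{Abadie2003}. Next, $b_ib_j^*=f_i\,(g_{ij}\cdot\bar f_j)\,\delta_{g_{ij}}$. Put $h_{il}=g_{li}\cdot f_i$. By \eqref{eq.action},
\[g_{li}\cdot\big(f_i\,(g_{ij}\cdot\bar f_j)\big)=h_{il}\,\bar h_{jl}.\]
The projections $Z_l$ commute with the range of $\Phi$. Hence \eqref{eq.factor} and \eqref{eq.Phi} yield
\[\Psi(b_ib_j^*)=\sum_{l=1}^n(V_{g_{il}}Z_l)\,\Phi(h_{il}\bar h_{jl})\,(V_{g_{jl}}Z_l)^*.\]
For each $l$ and $\chi$, the scalar matrix $[\int h_{il}\bar h_{jl}\,d\nu_\chi]_{i,j}$ is positive. So $[\Phi(h_{il}\bar h_{jl})]_{i,j}$ is positive, and the claim follows.

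By the claim, $\langle b\otimes\xi,c\otimes\eta\rangle=\langle\Psi(c^*b)\xi,\eta\rangle$ is a positive semidefinite form on $B_0\odot\H$. Let $\H'$ be the associated Hilbert space. Left multiplication by $b=f\delta_g$ is bounded on it, because $\|f\|^2-b^*b$ is the square of a selfadjoint element of $C(\Omega)$. We obtain a $*$-representation of $B_0$, which extends to a representation $\pi'$ of the full crossed product. The map $\xi\mapsto1\otimes\xi$ embeds $\H$ in $\H'$, and the compression of $\pi'|_{B_0}$ to $\H$ is $\Psi$. By \eqref{eq.Phi},
\[\Psi(t_p)=\Phi(1_{\Omega_p})V_p=V_p\Phi(1)=V_p\qquad(p\in P),\]
so $\pi'$ is a dilation of $\pi$.

Finally, suppose that $f\in C(\Omega)$ vanishes on $\partial\Omega$. For $b,c\in B_0$, all coefficients of $c^*fb$ vanish on the invariant set $\partial\Omega$, which carries every $\nu_\chi$. Thus $\Psi(c^*fb)=0$, and so $\pi'(f)=0$.
\end{proof}

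\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm.main}}]
(i) In view of Proposition~\ref{prop.easy}, only (a)$\Rightarrow$(b) remains. Let $\pi$ be maximal, and let $\pi'$ be the dilation of Proposition~\ref{prop.dilation}. Then $\H$ reduces each $V'_p$, so $\pi'|_\H=\pi$. In particular $\Phi(e_K)=\pi(e_K)$ for all $K$ in the countable set $\J$. Hence, outside an $E$-null set of filters $\chi$, we have $\nu_\chi(\Omega(K))=0$ for every $K\notin\chi$. Take such a $\chi$ and a maximal filter $x\supseteq\chi$. As $x$ lies in the support of $\nu_\chi$, we have $\nu_\chi(\Omega(K))>0$ for every $K\in x$. Therefore $\chi=x$ is maximal.

(ii) The first statement follows from (i). Maximal representations are concentrated on $\partial\Omega$, which gives the first surjection. The representation $\Lambda$ of Example~\ref{eg.regular} is maximal, which gives the second.

(iii) If $\pi$ is maximal, then $E(U_F)=I$ by (i). So $\|b\|_\env\leq\|b\|_F$ by \eqref{eq.seminorm}, and Proposition~\ref{prop.easy} gives equality for $b$ and $F$ as stated. Now $\|\cdot\|_\env$ and $\inf_F\|\cdot\|_F=\lim_F\|\cdot\|_F$ are seminorms dominated by the norm of $\T_u(P)$. They agree on polynomials, so they agree everywhere.
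\end{proof}

\begin{cor}\label{cor.closed}
If $P$ is equicontinuous and $\Omax$ is closed, then the C*-envelope of $\A_u(P)$ is the full boundary quotient $\partial\T_u(P)$. This applies to Examples~\ref{eg.reversible}, \ref{eg.selfsimilar} and~\ref{eg.affine}.
\end{cor}

\begin{eg}
Let $P=\bF_n^+\bowtie Q$ be as in Example~\ref{eg.selfsimilar}, and let $\Sigma$ consist of $Q$ and the edges $1,\dots,n$. No non-empty right ideal is disjoint from $qP$, and a right ideal disjoint from $iP$ lies in $\bigcup_{j\neq i}jP$. So condition (c) says that every $V_q$ is unitary and that $\sum_iV_iV_i^*=I$. For $Q=\bN$, this recovers the ``unitary + CK'' theorem of \cite{LY} for graphs with one vertex. When $Q$ is a group, the C*-envelope can also be obtained from \cite{KK2006}.
\end{eg}

The next example shows that Theorem~\ref{thm.main} does not extend to all $P$.

\begin{eg}\label{eg.needed}
Let $P=\Gamma*\bN$, where $\Gamma$ is an infinite group and $\bN$ is generated by $r$. Let $\pi$ be the orbit representation of the non-maximal filter $\chi=\{P\}$. In any Toeplitz dilation $\pi'$, the basis vector $\xi_\chi$ is fixed by the unitaries $V'_\gamma$, $\gamma\in\Gamma$. So the infinitely many orthogonal projections $\pi'(e_{\gamma rP})$ all take the same value in the state defined by $\xi_\chi$, and hence $V_r'^*\xi_\chi=0$. Every other basis vector lies in $E(U_{rP})\H$, where Lemma~\ref{lem.rigid} applies. Therefore $\H$ reduces $\pi'$. Thus $\pi$ is maximal, although $E(\Omax)=0$.
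\end{eg}

\section{Artin monoids}

We now let $P=A_S^+$ and $G=A_S$, with $S$ finite. The \emph{Coxeter graph} joins $s$ and $t$ when $m_{st}\geq3$, and $P$ is the direct product of the Artin monoids of its connected components. We call $T\subseteq S$ \emph{spherical} if it generates a finite subgroup of the Coxeter group. The monoid is \emph{right-angled} if $m_{st}\in\{2,\infty\}$ for all $s\neq t$. We consider the following condition on a set of generators.
\begin{enumerate}[label=\textup{(C)}]
\item\label{cond.C} Every spherical subset with three elements consists of pairwise commuting generators.
\end{enumerate}

\begin{thm}\label{thm.Artin}
Let $P=A_S^+$ be a finitely generated Artin monoid.
\begin{enumerate}
\item A Nica-covariant isometric representation $V$ of $P$ on $\H$ is maximal if and only if
\[\ker V_s^*=\overline{\spn}\{V_p\H:pP\cap sP=\emptyset\}\qquad\text{for every }s\in S.\]
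\item The surjection $\partial\T_u(P)\to\Cenv$ is an isomorphism if and only if every non-spherical component of the Coxeter graph satisfies \ref{cond.C}.
\item The surjection $\Cenv\to\partial\T_\lambda(P)$ is an isomorphism if and only if $P$ is right-angled.
\end{enumerate}
\end{thm}

Part (i) follows from Theorem~\ref{thm.main} and Example~\ref{eg.Artin}. For the rest, we must understand the representations concentrated on non-maximal filters.

We use the following facts from \cite{BS1972}. Write $p\leq q$ if $q\in pP$. For $T\subseteq S$, the submonoid generated by $T$ is the Artin monoid $A_T^+$, and it is closed under divisors and under $\vee$. The elements of $T$ have a common right multiple exactly when $T$ is spherical. In that case, their least common multiple $\Delta_T$ satisfies $\Delta_TA_T^+=A_T^+\Delta_T$, and each element of $A_T^+$ divides a power of $\Delta_T$. For distinct $s,t\in S$ with $m_{st}<\infty$, we have $s\vee t=\langle s,t\rangle_{m_{st}}$.

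Since $P$ is right LCM, we identify a filter $\chi$ with $\{p:pP\in\chi\}$. The filters are then exactly the non-empty subsets of $P$ that are hereditary and directed for $\leq$. For $p\in\chi$ we have $p^{-1}\chi=\{q:pq\in\chi\}$, and $G(\chi)=\{pq^{-1}:p\in\chi,\ q\in P\}$ by the proof of Proposition~\ref{prop.criteria}(i). The set $\In(\chi)=\chi\cap S$ is always spherical. If $T$ is spherical, then $A_T^+$ is a filter, and it is fixed by each element of $T$. For a direct product of Artin monoids, the spaces $\Omega$, $\Omax$ and $\partial\Omega$ are the products of those of the factors.

\subsection{Non-maximal filters under condition \ref{cond.C}}

In this subsection we assume that $S$ satisfies \ref{cond.C}. We show that $G$ then acts amenably on the non-maximal filters, in the Borel sense.

Fix a non-maximal filter $\chi$. We call $r\in P$ \emph{compatible} with $\chi$ if $r\vee p$ exists for all $p\in\chi$, or equivalently, if some filter contains both $r$ and $\chi$. An \emph{exit} of $\chi$ is a pair $(p,s)\in\chi\times S$ such that $ps$ is compatible with $\chi$ but $ps\notin\chi$. Exits exist: take a shortest element of $x\setminus\chi$ for some filter $x\supsetneq\chi$.

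Let $(p,s)$ be an exit, and suppose that $a\in S$ satisfies $pa\in\chi$. Then $pa\vee ps=p\langle a,s\rangle_{m_{as}}$ is compatible with $\chi$ and does not lie in $\chi$. Let $k<m_{as}$ be the largest integer for which $p'=p\langle a,s\rangle_k$ lies in $\chi$, and let $s'$ be the next letter of the alternating word. Then $(p',s')$ is an exit, and
\begin{equation}\label{eq.move}
pa\leq p'\qquad\text{and}\qquad p's'\leq pa\vee ps.
\end{equation}
We call the passage from $(p,s)$ to $(p',s')$ the \emph{$a$-move}. A \emph{wall} of $\chi$ is a class of the equivalence relation on exits generated by moves.

\begin{lem}\label{lem.walls}
Let $(p,s)$ be an exit of $\chi$.
\begin{enumerate}
\item If the $a$-move and the $b$-move are both available at $(p,s)$ and $a\neq b$, then each remains available after the other, and both orders lead to the same exit. Consequently, any two exits in a wall can be moved to a common exit.
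\item For each $q\in\chi$, some sequence of moves leads from $(p,s)$ to an exit $(p',s')$ with $q\leq p'\leq q\vee ps$.
\item The filter $\chi$ has finitely many walls.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Some filter contains $pa$, $pb$ and $ps$, so $\{a,b,s\}$ is spherical. By \ref{cond.C}, these three generators commute. The two moves therefore lead to $(pa,s)$ and $(pb,s)$. Since $pab=pa\vee pb\in\chi$, both orders end at $(pab,s)$. The last statement is the usual consequence of this diamond property.

(ii) Let $r=q\vee ps$. Among the exits $(p',s')$ that can be reached from $(p,s)$ and satisfy $p's'\leq r$, choose one with $p'$ of maximal length. Suppose that $q\not\leq p'$. Then there is $a\in S$ with $p'a\leq p'\vee q$. This gives $p'a\in\chi$ and $p'a\leq r$. By \eqref{eq.move}, the $a$-move leads to an exit $(p'',s'')$ with $p''$ longer than $p'$ and $p''s''\leq p'a\vee p's'\leq r$. This is a contradiction.

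(iii) Given exits $(p_1,s_1),\dots,(p_n,s_n)$, choose $q\in\chi$ above all the $p_i$. Then $q\vee p_is_i=qd_i$, where $d_i=(p_i^{-1}q)\backslash s_i$ lies in the finite set $D$ of Example~\ref{eg.Artin}. By (ii), the wall of $(p_i,s_i)$ contains an exit $(qv,s')$ with $v\leq d_i$. The number of pairs $(v,s')$ with $v$ dividing an element of $D$ is finite and independent of $n$, and it bounds the number of walls.
\end{proof}

The next proof averages over boxes in $\bN^S$, in the spirit of the controlled maps of \cite{LR1996}. It uses the independence of order familiar from chip-firing \cite{BLS1991}.

\begin{prop}\label{prop.amenable}
There are probability measures $\mu_N^\chi$ on $G$, for $N\geq1$ and $\chi\in\Omega\setminus\Omax$, which depend on $\chi$ in a Borel way and satisfy
\[\lim_{N\to\infty}\big\|\mu_N^\chi-g\,\mu_N^{g^{-1}\chi}\big\|_1=0\qquad\text{for all }g\in G(\chi).\]
\end{prop}

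\begin{proof}
Let $y$ be an exit of $\chi$ and let $\bn=(n_a)\in\bN^S$. Starting at $y$, perform moves for as long as possible, using the $a$-move at most $n_a$ times for each $a$. By Lemma~\ref{lem.walls}(i) and induction on $\sum_an_a$, the final exit does not depend on the order of the moves. Let $\tau_\bn(y)\in\chi$ be its first coordinate. If the $a$-move takes $y$ to $y'$, then $\tau_\bn(y')=\tau_{\bn+\mathbf e_a}(y)$, where $\mathbf e_a$ is the basis vector for $a$.

Let $\eta_N(y)$ be the distribution of $\tau_\bn(y)$ when $\bn$ is uniform in $\{0,\dots,N-1\}^S$. The last identity gives $\|\eta_N(y)-\eta_N(y')\|_1\leq2/N$. Therefore
\begin{equation}\label{eq.samewall}
\|\eta_N(y)-\eta_N(z)\|_1\to0\qquad\text{whenever $y$ and $z$ lie in the same wall.}
\end{equation}
Fix an enumeration of $P\times S$, and represent each wall of $\chi$ by its first exit. Let $\mu_N^\chi$ be the average of the measures $\eta_N(y)$ over these finitely many representatives. Being an exit is a closed condition on $\chi$, and each move depends on finitely many coordinates of $\chi$. So $\chi\mapsto\mu_N^\chi(\{h\})$ is Borel for each $h\in G$.

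Let $q\in\chi$. The map $(p,s)\mapsto(qp,s)$ is a bijection from the exits of $q^{-1}\chi$ onto the exits $(p',s)$ of $\chi$ with $q\leq p'$. It commutes with moves, its image is closed under moves, and it translates $\eta_N$ by $q$. The induced map on walls is injective by Lemma~\ref{lem.walls}(i) and surjective by Lemma~\ref{lem.walls}(ii). So \eqref{eq.samewall} proves the assertion for $g=q$.

In general, $g=pq^{-1}$ with $p\in\chi$ and $q\in P$. Put $\chi'=p^{-1}\chi$, so that $\chi=p\chi'$ and $g^{-1}\chi=q\chi'$. By the case just treated, both $\mu_N^\chi$ and $g\,\mu_N^{g^{-1}\chi}$ are asymptotic to $p\,\mu_N^{\chi'}$.
\end{proof}

We need the usual consequence of amenability \cite{AR2000}, in a form that allows a direct factor.

\begin{cor}\label{cor.weak}
Let $P_1$ and $P_2$ be finitely generated Artin monoids with groups $G_1$ and $G_2$, where $P_1$ satisfies \ref{cond.C} and $P_2$ may be trivial. Let $\pi$ be a Toeplitz representation of $P_1\times P_2$ on $\H$, concentrated on the filters $(\chi_1,\chi_2)$ with $\chi_1$ not maximal. Define $\widetilde\pi$ on $\H\otimes\ell^2(G_1)$ by $\widetilde\pi(f\delta_g)=\pi(f\delta_g)\otimes\lambda_{g_1}$ for $g=(g_1,g_2)$. Then $\|\pi(b)\|\leq\|\widetilde\pi(b)\|$ for all $b$.
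\end{cor}

\begin{proof}
For $h\in G_1$, let $\phi_{N,h}(\chi_1,\chi_2)=\mu_N^{\chi_1}(\{h\})^{1/2}$, and set $\phi_{N,h}=0$ where $\chi_1$ is maximal. Then $W_N\xi=\sum_h\pi(\phi_{N,h})\xi\otimes\xi_h$ defines an isometry. By \eqref{eq.partial},
\[W_N^*\,\widetilde\pi(f\delta_g)\,W_N=\pi(f\psi_N)V_g,\qquad\text{where}\quad\psi_N=\sum_h\phi_{N,g_1h}\,(g\cdot\phi_{N,h}).\]
We have $0\leq\psi_N\leq1$. By Proposition~\ref{prop.amenable}, $\psi_N\to1$ at each point of $\Omega_g$ with $\chi_1$ not maximal. Hence $W_N^*\widetilde\pi(b)W_N\to\pi(b)$ strongly for all $b$.
\end{proof}

\subsection{Spherical filters in the boundary}

We now drop assumption \ref{cond.C}. Part (ii) of the next lemma is contained in X.~Li's analysis of the boundary of an Artin monoid \cite{XLi2023}. We include a short proof.

\begin{lem}\label{lem.spherical}
Let $T\subseteq S$ be non-empty and spherical.
\begin{enumerate}
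\item The only filter $\chi$ with $\chi\supseteq A_T^+$ and $\In(\chi)=T$ is $A_T^+$.
\item If $S$ is connected and not spherical, then $A_T^+\in\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\chi\neq A_T^+$, then $ps\in\chi$ for some $p\in A_T^+$ and $s\notin T$. The filter $p^{-1}\chi$ contains $T'=T\cup\{s\}$, so $T'$ is spherical and $p\Delta_{T'}\in\chi$. But $p\Delta_{T'}\in\Delta_{T'}A_{T'}^+$. Hence $s\in\chi$, a contradiction.

(ii) For distinct $s,t\in S$ and a filter $y$, we have $t\in sy$ exactly when $s\vee t$ exists and lies in $sy$. That is,
\begin{equation}\label{eq.In}
t\in sy\iff m_{st}<\infty\ \text{ and }\ \langle t,s\rangle_{m_{st}-1}\in y.
\end{equation}
In particular $\In(sy)\subseteq\{s\}\cup\In(y)$.

Let $x\in\partial\Omega$, let $I=\In(x)$, and let $s\notin I$. Put $y=\Delta_Ix$, so that $\In(y)=I$. For $t\in I$, we can write $y=ty'$ with $\In(y')\subseteq I$, and so $ts\notin y$. By \eqref{eq.In},
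\begin{equation}\label{eq.slide}
\In(s\Delta_Ix)=\{s\}\cup\{t\in I:m_{st}=2\}.
\end{equation}

Let $\mathfrak I=\{\In(x):x\in\partial\Omega\}$, and let $k$ be the least size of a member of $\mathfrak I$. Since $S$ is not spherical, $k<|S|$. Let $I\in\mathfrak I$ have size $k$. By \eqref{eq.slide} and minimality, each $s\notin I$ has at most one neighbour $t$ in $I$, and if it has one, then $(I\setminus\{t\})\cup\{s\}\in\mathfrak I$. In a connected graph, any two $k$-element sets of vertices are linked by such slides along edges. So every $k$-element subset of $S$ lies in $\mathfrak I$. If $k\geq2$, then $|S|\geq3$ and some vertex $s$ has two neighbours. Some $k$-element set contains both of them but not $s$, which we have just excluded. Thus $k\leq1$, and there is $x\in\partial\Omega$ with $\In(x)\subseteq T$.

For $n\geq1$, the filters $\Delta_T^nx$ lie in $\partial\Omega$ and satisfy $\In(\Delta_T^nx)=T$. Any cluster point $\chi$ of this sequence contains $A_T^+$ and has $\In(\chi)=T$. By (i), $\chi=A_T^+$.
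\end{proof}

We use one more fact. Suppose that $T=\{a,b\}$ with $3\leq m=m_{ab}<\infty$. The subgroup of $G$ generated by $a$ and $b$ is the group of fractions $A_T$ of $A_T^+$. It maps onto $\bZ_2*\bZ_m$ if $m$ is odd and onto $\bZ*\bZ_{m/2}$ if $m$ is even, so it is not amenable. By Kesten's criterion \cite{Kesten1959},
\begin{equation}\label{eq.Kesten}
\kappa:=\|I+\lambda_a+\lambda_b\|<3.
\end{equation}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm.Artin}}]
It remains to prove (ii) and (iii).

\emph{Sufficiency in} (ii). Let $\pi$ be a representation of $\partial\T_u(P)$. We must dominate $\|\pi(\cdot)\|$ by the norm in a representation concentrated on $\Omax$. We treat one component at a time. Write $P=P_1\times P_2$, where $P_1$ is the Artin monoid of the current component, with boundary $\partial\Omega^{(1)}$. Decompose $\pi=\pi^{m}\oplus\pi^{n}$ according to whether the coordinate $\chi_1$ is maximal or not. If $P_1$ is spherical, then $\partial\Omega^{(1)}$ is a single maximal filter and $\pi^n=0$.

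Otherwise $P_1$ satisfies \ref{cond.C}, and Corollary~\ref{cor.weak} applies to $\pi^n$. Let $\pi_2$ be the restriction of $\pi^n$ to $\T_u(P_2)$, and let $B$ be its range. It commutes with the restriction of $\pi^n$ to $\T_u(P_1)$. So $\pi^n$ gives a representation of $(C(\partial\Omega^{(1)})\otimes B)\rtimes G_1$, where $G_1$ acts trivially on $B$. By Fell's absorption principle \cite[Chapter 18]{Exel2017}, the representation $\widetilde{\pi^n}$ factors through
\[(C(\partial\Omega^{(1)})\otimes B)\rtimes_rG_1=\partial\T_\lambda(P_1)\otimes_{\min}B.\]
Hence $\|\pi^n(\cdot)\|\leq\|(\Lambda\otimes\pi_2)(\cdot)\|$, where $\Lambda$ is the representation of Example~\ref{eg.regular} for $P_1$. Replace $\pi$ by $\pi^m\oplus(\Lambda\otimes\pi_2)$. This is again a representation of $\partial\T_u(P)$. It is concentrated on filters with $\chi_1$ maximal, and the coordinates made maximal at earlier steps remain so. After all components have been treated, the representation is concentrated on $\Omax$, as required.

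\emph{Necessity in} (ii). Suppose that a non-spherical component $S_1$ contains a spherical set $\{a,b,c\}$ of three generators with $m_{ab}\geq3$. Put $T=\{a,b\}$ and
\[z=\prod_{s\in S_1\setminus T}(1-t_st_s^*),\qquad w=(1+t_a+t_b)\,z.\]
By Lemma~\ref{lem.spherical}(ii), there is $\chi\in\partial\Omega$ whose coordinate in the component $S_1$ is $A_T^+$. In the orbit representation of $\chi$, the vector $\xi_\chi$ is fixed by $z$, $t_a$ and $t_b$. So $w$ has norm $3$ in $\partial\T_u(P)$.

Now let $\pi$ be a maximal Toeplitz representation on $\H$. The isometries $V_p$, $p\in A_T^+$, form a Nica-covariant representation of $A_T^+$, whose spectral measure is the image of $E$ under $\chi\mapsto\chi\cap A_T^+$. The only maximal filter of $A_T^+$ is $A_T^+$ itself. Hence the subspace
\[\H_0=E(\{\chi:\chi\not\supseteq A_T^+\})\H\]
reduces this representation, and on $\H_0$ it is concentrated on non-maximal filters. Since $T$ satisfies \ref{cond.C} vacuously, Corollary~\ref{cor.weak} gives
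\[\|(I+V_a+V_b)|_{\H_0}\|\leq\|I+V_a\otimes\lambda_a+V_b\otimes\lambda_b\|\leq\kappa.\]
The second inequality comes from taking pointwise norms in $\ell^2(A_T,\H)$. On the other hand, $\pi(z)(I-P_{\H_0})$ is the spectral projection of the set of filters $\chi$ with $\chi\supseteq A_T^+$ and $\chi\cap S_1=T$. By Lemma~\ref{lem.spherical}(i), these filters have coordinate $A_T^+$ in the component $S_1$. They are not maximal, because $A_T^+\subsetneq A^+_{\{a,b,c\}}$. By Theorem~\ref{thm.main}, this projection is zero, so $\pi(z)\H\subseteq\H_0$. Therefore $\|w\|_\env\leq\kappa<3$, and $\partial\T_u(P)\to\Cenv$ is not injective.

(iii) If $P$ is right-angled, then the left regular representation of $\T_u(P)$ is faithful \cite{CL2002}. So $\A_u(P)=\A_\lambda(P)$, whose C*-envelope is $\partial\T_\lambda(P)$ by \cite{Sehnem2022}. If $P$ is not right-angled, choose $T=\{a,b\}$ with $3\leq m_{ab}<\infty$. The orbit representation of the filter $A_T^+$ shows that $1+t_a+t_b$ has norm $3$ in $\A_u(P)$, and hence in its C*-envelope. In a regular representation, this element acts as a restriction of $I+\lambda_a+\lambda_b$. So its norm in $\partial\T_\lambda(P)$ is at most $\kappa<3$, by \eqref{eq.Kesten}.
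\end{proof}

\begin{eg}
If $S$ is spherical, then $\Cenv=C^*(A_S)$. If $A_S$ is two-dimensional, meaning that no three generators form a spherical set, then $\Cenv=\partial\T_u(P)$. This covers all Artin monoids of large type, and in particular type $\widetilde A_2$. In type $\widetilde A_n$ with $n\geq3$, three consecutive vertices of the Coxeter graph form a spherical set of type $A_3$. So the C*-envelope differs from both the full and the reduced boundary quotient, and its norm is the one given in Theorem~\ref{thm.main}(iii).
\end{eg}

\end{document}
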